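\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Gradings with zero neutral component]{Gradings with zero neutral component and the local form of Kreknin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the free Lie algebra graded by a torsion-free abelian group with zero neutral component, over an arbitrary field. We use it to show that the exponential bound in Kreknin's solvability theorem has the right rate of growth for the natural extension of that theorem to local parts of $\Z$-graded Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

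Let $L=\bigoplus_{g\in G}L_g$ be a Lie algebra over a field $F$, graded by an abelian group $G$, which we write additively. Among the gradings on simple Lie algebras, in characteristic $0$ or $p$ (see \cite{BKM,EK}), there are some with $L_0=0$, such as the gradings on $\mathfrak{sl}_n$ by generalized Pauli matrices. This cannot happen if $G$ is finite cyclic. Kreknin \cite{Kr} proved that a $\Z_n$-graded Lie algebra with $L_0=0$ is solvable of derived length at most $2^n-2$. His argument was extended by Shalev \cite{Sh} to gradings with few nonzero components. The published bounds known to us for the best constant $k(n)$ are all exponential; see \cite{Mo,BM}. On the other hand, it is conjectured that $k(n)\le n-1$, and this has been confirmed for $n\le 7$ (see \cite{MoNote}). It is therefore natural to ask whether the exponential is only a defect of the proof.

Kreknin's argument proves more than his theorem. It applies to any $\Z$-graded Lie algebra with $L_0=0$, provided that the derived series is computed inside the degrees from $-m$ to $m$. This truncated series vanishes after $2^m-1$ steps, and the theorem on $\Z_n$-gradings is the special case of a loop algebra with $m=n-1$. We will show that in this generality the exponential is real: over any field, the series can have length at least $2^m/(32m)$ (Theorem \ref{main}). The examples come from an explicit description of the free graded Lie algebra with $L_0=0$ (Theorem \ref{basis}). We also determine the groups $G$ for which every nonzero finitely generated perfect $G$-graded Lie algebra has $L_0\ne0$ (Theorem \ref{perfect}).

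These results fall short of determining the growth of $k(n)$, and they neither prove nor disprove the linear conjecture. They do show that no subexponential bound for $k(n)$ can be obtained by improving Kreknin's argument within its natural range of validity.

\section{Local subalgebras}\label{local}

Let $L$ be a $\Z$-graded Lie algebra. Fix $m\ge1$ and set $W=\bigoplus_{|i|\le m}L_i$. For $m=1$ this is the local part of $L$ in the sense of Kac \cite{Kac}. For a graded subspace $A\subset W$, put
\[
D(A)=[A,A]\cap W.
\]
We call $A$ a \emph{local subalgebra} if $D(A)\subset A$. In this case $D(A)$ is again a local subalgebra. The chain $W\supset D(W)\supset D^2(W)\supset\cdots$ will be called the \emph{truncated derived series} of $L$. We write $\gen{\ldots}$ for the subalgebra of $L$ generated by the listed subspaces.

The proof of the following theorem is Kreknin's \cite{Kr}. One only has to check that it never leaves $W$.

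\begin{theorem}\label{upper}
If $L_0=0$, then $D^{2^m-1}(W)=0$.
\end{theorem}

\begin{proof}
We prove by induction on $k=0,\ldots,m$ that, for every local subalgebra $A$,
\begin{equation}\label{kr}
D^{2^k-1}(A)_i\subset\gen{A_1,\ldots,A_{m-k}}\qquad\mbox{for all }i>0.
\end{equation}
This is clear for $k=0$. Assume it for some $k<m$, and put $s=m-k$ and $g=2^k-1$.

Let $v$ be a left-normed commutator in homogeneous elements of $A_1,\ldots,A_s$ with $\deg v\le m$. Let $u\in A$ be homogeneous with $\deg u+\deg v=s$. We claim that
\begin{equation}\label{split}
[u,v]\in\sum_{j=1}^{s}[A_{s-j},A_j].
\end{equation}
This is obvious if $v$ has length one. Otherwise $v=[v',y]$, where $y\in A_j$ with $1\le j\le s$, and $v'\in A$ is a shorter commutator of the same kind. We have
\[
[u,v]=[[u,v'],y]+[v',[u,y]].
\]
The degrees $s-j$ and $s-\deg v'$ of $[u,v']$ and $[u,y]$ lie between $-m$ and $m$, so both elements belong to $A$. The first summand is in $[A_{s-j},A_j]$, and the second is covered by induction on the length. This proves (\ref{split}).

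Set $B=D^{g+1}(A)$. The space $B_s$ is spanned by brackets $[u,v]$ of homogeneous elements of $D^g(A)$, and we may take $\deg v>0$. By (\ref{kr}), (\ref{split}) and $A_0=0$, we obtain $B_s\subset\gen{A_1,\ldots,A_{s-1}}$. Applying (\ref{kr}) to $B$ now gives
\[
D^{2g+1}(A)_i=D^g(B)_i\subset\gen{B_1,\ldots,B_s}\subset\gen{A_1,\ldots,A_{s-1}}\qquad(i>0),
\]
which is (\ref{kr}) for $k+1$. For $k=m$ and $A=W$, we see that the components of positive degree of $D^{2^m-1}(W)$ vanish. Those of negative degree vanish by symmetry.
\end{proof}

\begin{corollary}[Kreknin]\label{kreknin}
A $\Z_n$-graded Lie algebra $L$ with $L_0=0$ is solvable of derived length at most $2^{n-1}-1$.
\end{corollary}

\begin{proof}
We may assume $n\ge2$. Consider the loop algebra $\bigoplus_{i\in\Z}L_{\bar\imath}\otimes t^i$ and take $m=n-1$. Suppose $0<|i|<n$ and $\bar\imath$ is the sum of two nonzero residues. Then these residues have representatives in $[-m,m]$ whose sum is exactly $i$. By induction on $r$, it follows that $(L^{(r)})_{\bar\imath}\otimes t^i\subset D^r(W)$ for $0<|i|<n$. It remains to apply Theorem \ref{upper}.
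\end{proof}

The local form has a consequence for algebras with infinite support. For simple complex $\Z$-graded Lie algebras with finite-dimensional components, the fact that $L_0\neq0$ is, to our knowledge, due to Mathieu \cite{Ma}. No restriction on the field or on the dimensions is needed below.

\begin{theorem}\label{perfect}
Let $F$ be a field and $G$ an abelian group. There exists a nonzero finitely generated perfect $G$-graded Lie algebra over $F$ with $L_0=0$ if and only if $G$ is not locally cyclic.
\end{theorem}

\begin{proof}
Suppose that $G$ is locally cyclic and that $L$ is such an algebra. The support of $L$ generates a cyclic group. By Corollary \ref{kreknin} this group is infinite, so we may take $G=\Z$. Choose $m$ so that $W$ generates $L$, and write $W=W_-\oplus W_+$ according to the sign of the degree.

Let $S_k$ be spanned by the commutators of length at most $k$ whose entries are all in $W_+$ or all in $W_-$. Then $[W,S_k]\subset S_{k+1}$, by induction on $k$. Indeed, $[W_-,W_+]\subset W=S_1$. For $y\in W_\mp$, $x\in W_\pm$ and $p\in S_{k-1}$ we have
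\[
[y,[x,p]]=[[y,x],p]+[x,[y,p]]\in[W,S_{k-1}]\subset S_k,
\]
and the remaining cases are obvious. Hence $\bigcup_k S_k=L$, so that $\bigoplus_{i>0}L_i=\gen{W_+}$.

Now let $1\le s\le m$. As $L$ is perfect, $L_s$ is spanned by brackets $[u,v]$ with $v\in\gen{W_+}$. The Jacobi identity gives $L_s=\sum_{j=1}^m[L_{s-j},L_j]\subset D(W)$. The same holds for negative degrees, so $D(W)=W$. By Theorem \ref{upper}, $W=0$, a contradiction.

If $G$ is not locally cyclic, it has a noncyclic subgroup $H$ generated by two elements $a,b$. There is a surjection $\pi:H\to\Z_q^2$ for some prime $q$; write $\pi(g)=(g_1,g_2)$. If $q$ is not the characteristic of $F$, let $E=F(\varepsilon)$, where $\varepsilon$ is a primitive $q$-th root of unity, and put $c(g,h)=\varepsilon^{g_2h_1}-\varepsilon^{g_1h_2}$. Otherwise let $E=F$ and $c(g,h)=g_1h_2-g_2h_1$. In both cases
\[
[e_g,e_h]=c(g,h)e_{g+h}
\]
defines a Lie algebra over $E$ with basis $\{e_g\,|\,g\in H\}$. These are the usual loop versions of the Pauli grading and of the algebras of Block \cite{Bl}. Moreover, $c(g,h)\ne0$ exactly when $\pi(g)$ and $\pi(h)$ are linearly independent. Therefore the $e_g$ with $\pi(g)\ne0$ span a perfect subalgebra $L$ with $L_0=0$.

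If $q\nmid j$, we obtain a nonzero multiple of $e_{ia+jb}$ from $e_a$ by bracketing repeatedly first with $e_{\pm b}$ and then with $e_{\pm a}$. The case $q\nmid i$ is symmetric. Thus $L$ is generated over $E$ by $e_{\pm a},e_{\pm b}$, and so it is finitely generated over $F$.
\end{proof}

\section{The free Lie algebra with zero neutral component}\label{free}

Let $G$ be a torsion-free abelian group, with a fixed total order compatible with addition. Let $X$ be a totally ordered set of letters, each with a nonzero degree in $G$. Denote by $\fr(X)$ the quotient of the free Lie algebra on $X$ by the ideal generated by its component of degree $0$, and by $U(X)$ the universal enveloping algebra of $\fr(X)$. Any degree-preserving map from $X$ to a $G$-graded Lie algebra with $L_0=0$ extends to a homomorphism of $\fr(X)$. Both $\fr(X)$ and $U(X)$ are also graded by \emph{content}, that is, by the multiset of letters.

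The \emph{heights} of a word $w=x_1\cdots x_n$ are
\[
h_i=\deg x_1+\cdots+\deg x_i,\qquad i=0,\ldots,n,
\]
and $h_1,\ldots,h_{n-1}$ are its \emph{interior} heights. A nonempty word is a \emph{valley} if all its interior heights are less than both $h_0$ and $h_n$. In particular, every letter is a valley. A word is \emph{reduced} if, whenever $h_i=h_j$ with $i<j$, we have $h_k>h_i$ for some $i<k<j$. Equivalently, none of its factors is a valley of degree $0$. Sequences of this kind also underlie the bound of Dlab and Ringel \cite{DR} on the Loewy length of a quasi-hereditary algebra.

We order the words of a given content as follows. List the interior heights of each word in nonincreasing order. Put $u\succ v$ if the list for $u$ is lexicographically smaller than that for $v$, or if the lists coincide and $u$ is lexicographically greater than $v$ as a word. Thus lower words are greater. Comparing two lists amounts to comparing multiplicities at the largest value where these differ. Hence $u\succ v$ implies $aub\succ avb$ for all words $a,b$. We also note that
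\begin{equation}\label{max}
\mbox{if $u\succ v$, the largest interior height of $u$ is at most that of $v$.}
\end{equation}

We need the following special case of the Diamond Lemma \cite{Be}.

\begin{theorem*}[Bergman]
Let $\succ$ be a partial order on words that is compatible with multiplication and satisfies the descending chain condition. Let $R$ be a set of nonempty words such that none is a proper factor of another, and no nonempty proper prefix of a word in $R$ is a suffix of a word in $R$. For $w\in R$, let $r_w\in F\gen{X}$ be $w$ plus a linear combination of smaller words. Then the words with no factor in $R$ form a basis of $F\gen{X}/(r_w\,|\,w\in R)$.
\end{theorem*}

\begin{lemma}\label{bracket}
Let $w$ be a valley such that between any two equal interior heights there is a greater one. Then $w$ has a bracketing $[w]$ which, in $F\gen{X}$, equals $w$ plus a linear combination of smaller words.
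\end{lemma}

\begin{proof}
We use induction on the length $n$, the case $n=1$ being trivial. The largest interior height $h_k$ is attained only once. Cutting $w$ at this point gives $w=uv$, where $u$ and $v$ are valleys satisfying the same hypothesis. Put $[w]=[[u],[v]]$. The greatest words of $[u][v]$ and $[v][u]$ are $uv$ and $vu$. All interior heights of $uv$ are negative, whereas $vu$ has the interior height $\deg v=h_n-h_k>0$. Hence $uv\succ vu$.
\end{proof}

\begin{theorem}\label{basis}
The reduced words form a basis of $U(X)$. Furthermore, $\fr(X)=\fr_-\oplus\fr_+$, where $\fr_+$, resp.\ $\fr_-$, is the free Lie algebra on the elements $[v]$, with $v$ running over the reduced valleys of positive, resp.\ negative, degree.
\end{theorem}

\begin{proof}
Let $R$ be the set of valleys of degree $0$ that have no proper factor of the same kind. Lemma \ref{bracket} applies to every $w\in R$. A nonempty proper prefix of such a word has negative degree, and a nonempty proper suffix has positive degree. Therefore Bergman's theorem applies with $r_w=[w]$, and the reduced words form a basis of the enveloping algebra of
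\[
\mathfrak{L}=\mathrm{Lie}\gen{X\,|\,[w]=0,\ w\in R}.
\]
All these relations have degree $0$. To show that $\mathfrak{L}=\fr(X)$, it thus suffices to prove that $\mathfrak{L}_0=0$.

Let $H$ be the sum of the reduced words, viewed as a power series over $\mathbb{Q}$ in commuting variables. Let $m_\alpha$ be the dimension of the component of $\mathfrak{L}$ of content $\alpha$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{log}
\log H=\sum_\alpha\sum_{k\ge1}\frac{m_\alpha}{k}\,x^{k\alpha}.
\end{equation}
A reduced word attains the maximum of $h_0,\ldots,h_n$ exactly once. So it is uniquely a product $w_+w_-$ of two reduced words, possibly empty, where the last height of $w_+$ exceeds all its other heights and the first height of $w_-$ exceeds all its other heights. Conversely, every such product is reduced. Hence $H=H_+H_-$, where $H_+-1$ contains only monomials of positive degree and $H_--1$ only monomials of negative degree. It follows that $\log H=\log H_++\log H_-$ has no terms of degree $0$. All coefficients in (\ref{log}) are nonnegative, so $m_\alpha=0$ whenever $\deg\alpha=0$. This proves the first assertion.

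Let $\fr_\pm$ be the sums of the components of positive and of negative degree. Comparing the terms of positive degree in (\ref{log}), we see that $H_+$ is the Hilbert series of $U(\fr_+)$. Cut a word $w_+$ at the positions whose height exceeds all earlier ones. This writes it uniquely as a product $v_1\cdots v_l$ of reduced valleys of positive degree, and all such products occur. The element $[v_1]\cdots[v_l]$ equals $v_1\cdots v_l$ plus smaller words. So these elements are linearly independent, and by dimension count they form a basis of $U(\fr_+)$. Thus the $[v]$ freely generate $U(\fr_+)$, and hence $\fr_+$. The argument for $\fr_-$ is symmetric.
\end{proof}

In $U(X)$, every word that is not reduced is a linear combination of smaller reduced words of the same content. If $0\ne z\in U(X)$ is homogeneous with respect to content, we call the greatest reduced word occurring in $z$ its \emph{leading word}. We say that such a $z$ is \emph{low} if its leading word is a valley. By (\ref{max}), this is so as soon as some reduced valley occurs in $z$. The next lemma says that low elements behave like free generators.

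\begin{lemma}\label{subst}
For each $x\in X$, let $z_x\in\fr(X')$ be a low element of degree $\deg x$, and suppose that different $z_x$ involve disjoint sets of letters. Then the homomorphism $\varphi:\fr(X)\to\fr(X')$, $x\mapsto z_x$, takes low elements to low elements. In particular, their images are nonzero.
\end{lemma}

\begin{proof}
Extend $\varphi$ to the enveloping algebras. Let $v_x$ be the leading word of $z_x$. For a reduced word $w=x_1\cdots x_n$, put $\wt{w}=v_{x_1}\cdots v_{x_n}$.

We claim that $\wt{w}$ is reduced. Take two positions with equal heights. If they belong to one block $v_{x_i}$, endpoints included, we use that $v_{x_i}$ is reduced. If both are endpoints of blocks, we use that $w$ is reduced. In the remaining case, one of them is interior to a block that does not contain the other. Then an endpoint of this block lies strictly between them, and it is higher because the block is a valley.

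Consequently, $\wt{w}$ is the leading word of $\varphi(w)$. Distinct words $w$ give distinct words $\wt{w}$, because the $v_x$ involve disjoint sets of letters. So the leading word of $\varphi(z)$ is the greatest of the words $\wt{w}$, where $w$ is a reduced word occurring in $z$. If $z$ is low, one of these $w$ is a valley, and then so is $\wt{w}$. By (\ref{max}), the leading word of $\varphi(z)$ is a valley too.
\end{proof}

\section{Long truncated derived series}

We return to $G=\Z$. Let $\lambda(m)$ be the least $r$ such that $D^r(W)=0$ for every $\Z$-graded Lie algebra $L$ over $F$ with $L_0=0$, where $W=\bigoplus_{|i|\le m}L_i$.

The lower bound for $\lambda(m)$ rests on two observations. First, a reduced word can be exponentially long while its heights stay in a short interval. Such a word gives a long commutator all of whose subcommutators lie in $W$. Second, this commutator is low, so by Lemma \ref{subst} it can be substituted for the entries of another commutator of the same kind, and the process can be repeated.

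\begin{theorem}\label{main}
Over any field $F$ and for all $m\ge1$,
\[
\frac{2^m}{32m}\le\lambda(m)\le2^m-1 .
\]
The lower bound holds already for finite-dimensional nilpotent Lie algebras. In particular, $\lambda(m)^{1/m}\to2$ as $m\to\infty$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper}. For the lower bound, put
\[
\delta=\lceil\log_2m\rceil+2,\qquad h=m-\delta .
\]
Then $2^{\delta-1}\ge2m$ and $2^\delta<8m$, whence $2^{h-2}>2^m/(32m)$. As $\lambda(m)\ge1$, we may assume that $h\ge1$.

\begin{lemma}\label{ruler}
There is a sequence of integers $d_0,d_1,\ldots,d_k$ with $k\ge2^{h-2}$ such that
\begin{enumerate}
\item[(a)] $d_0=0$, $d_k=1$, and $1\le d_i\le h$ for $i\ge1$;
\item[(b)] $1\le|d_i-d_{i-1}|\le\delta$ for $i\ge1$;
\item[(c)] between any two equal terms there is a smaller one.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the sequence $0,1$. Call a pair of adjacent terms \emph{open} if they differ by less than $\delta$. For $j=2,\ldots,h$ in turn, insert the term $j$ between the members of every open pair. Just before step $j$, the larger member of each open pair is $j-1$. Thus an open pair with difference $t$ is replaced by two pairs with differences $1$ and $t+1$. This gives (a) and (b). Two equal terms were inserted at the same step into different pairs, so an older, smaller term separates them. This gives (c).

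Label the two new pairs by $0$ and $1$, respectively. The open pairs at the end then correspond to the binary strings of length $h-1$ without $\delta-1$ consecutive ones. Therefore
\[
k\ge2^{h-1}\bigl(1-(h-1)2^{-(\delta-1)}\bigr)\ge2^{h-2}. \qedhere
\]
\end{proof}

Fix such a sequence. For $1\le s\le\delta$, take distinct letters $a_1,\ldots,a_k,x$ with
\[
\deg a_i=d_{i-1}-d_i,\qquad\deg x=s+1,
\]
and put
\[
z_s=[a_1,[a_2,\ldots,[a_k,x]\ldots]]\in\fr(\{a_1,\ldots,a_k,x\}).
\]
Let $z_{-s}$ be the same commutator in letters of the opposite degrees. In $z_s$, the subcommutator starting with $a_i$ has degree $s+d_{i-1}$, which lies between $1$ and $\delta+h=m$. Hence $z_{\pm s}$ has degree $\pm s$, and all its subcommutators, including $x$, have degree in $[-m,m]$. Also, $0<|\deg a_i|\le\delta$ for all $i$.

\begin{lemma}\label{low}
The elements $z_s$ and $z_{-s}$ are low.
\end{lemma}

\begin{proof}
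It suffices to find a linear functional $f$ on the enveloping algebra that is nonzero on the element in question and vanishes on all words of its content that are not valleys.

Let $Y=\{a_1,\ldots,a_k\}$. Let $J$ be the right ideal of $U(Y)$ spanned by the words that have a nonempty prefix of degree $\ge0$. By (\ref{max}), $J$ is spanned by the reduced words with this property. By Theorem \ref{basis}, the graded right module $M=U(Y)/J$ has a basis consisting of the reduced words all of whose nonempty prefixes have negative degree. In particular, $M_i=0$ for $i>0$. Let $e\in M$ be the image of the empty word. The word $a_1\cdots a_k$ has heights $-d_0,\ldots,-d_k$, so it belongs to this basis by (a) and (c). Let $\mu:M\to F$ be the corresponding coordinate function. It is supported on $M_{-1}$.

Set $V=M\oplus Fe'$ with $\deg e'=s$. Let the $a_i$ act on $M$ as before, and put
\[
v\cdot x=\mu(v)e'\quad(v\in M),\qquad e'\cdot x=e'\cdot a_i=0 .
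\]
This makes $V$ a graded right module over the free associative algebra on $Y\cup\{x\}$. A Lie monomial of degree $0$ that does not involve $x$ acts as zero on $V$. One that involves $x$ kills $e'$ and maps $M$ into $Fe'$ preserving degrees. It also acts as zero, because $M_s=0$. Hence $V$ is a $U(Y\cup\{x\})$-module. Let $f(u)$ be the coefficient of $e'$ in $e\cdot u$.

Consider a word with the content of $z_s$ that is not a valley. As $s>0$, it has a nonempty proper prefix of degree $\ge0$. If this prefix does not contain $x$, it kills $e$. If it contains $x$, it sends $e$ into $Fe'$, which is killed by the next letter. So $f$ vanishes on this word. In the expansion of $z_s$, the only word ending in $x$ is $a_1\cdots a_kx$. It has coefficient $1$, and all the other words kill $e$. Thus $f(z_s)=1$.

For $z_{-s}$, reverse all words and change the signs of the degrees of all letters. This sends Lie monomials to Lie monomials up to sign, so it induces an antiisomorphism of the enveloping algebras, which takes $z_{-s}$ to $\pm z_s$. The heights of the reversed word are $h_{n-i}-h_n$, so valleys correspond to valleys. Composing $f$ with this map gives the required functional.
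\end{proof}

We now construct elements $Z_r(s)$, for $0\le r\le k$ and $0<|s|\le\delta$, in an algebra $\fr(X)$ with $X$ finite and sufficiently large. Let $Z_0(s)$ be a letter of degree $s$. Let $Z_{r+1}(s)$ be obtained from $z_s$ by replacing each $a_i$ with a copy of $Z_r(\deg a_i)$, where the copies involve pairwise disjoint sets of letters, none of them equal to $x$. By Lemmas \ref{subst} and \ref{low} and induction on $r$, every $Z_r(s)$ is low, and so it is nonzero.

We claim that $Z_r(s)\in D^r(W)$. This is clear for $r=0$. Assume it for some $r<k$, and build $Z_{r+1}(s)$ from the inside, starting with $x\in W$. Each step takes the bracket with an element of $D^r(W)$, and the result has degree in $[-m,m]$. By induction on $i$, after $i$ steps we have an element of $D^{\min(i,\,r+1)}(W)$. There are $k\ge r+1$ steps, so $Z_{r+1}(s)\in D^{r+1}(W)$.

It follows that $D^k(W)\ne0$ in $\fr(X)$, and therefore $\lambda(m)>k\ge2^{h-2}$. Finally, factor out all commutators longer than $Z_k(1)$. This gives a finite-dimensional nilpotent graded Lie algebra with $L_0=0$ in which $D^k(W)$ is still nonzero.
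\end{proof}

The loop algebra in Corollary \ref{kreknin} has zero components in all degrees divisible by $n$, but its proof used only the component of degree $0$. By Theorem \ref{main}, this one condition cannot make the truncated derived series vanish in fewer than $2^m/(32m)$ steps. A subexponential bound for $k(n)$ must therefore use more of the periodic structure of the loop algebra.

\begin{thebibliography}{99}

\bibitem{BKM}
Bahturin, Y.; M. Kochetov; S. Montgomery. {\it Group gradings on simple Lie algebras of type A in positive characteristic}, arXiv preprint, 2007.

\bibitem{Be}
Bergman, G. M. {\it The diamond lemma for ring theory}, Adv. Math., {\bf 29} (1978), 178--218.

\bibitem{Bl}
Block, R. {\it New simple Lie algebras of prime characteristic}, Trans. Amer. Math. Soc., {\bf 89} (1958), 421--449.

\bibitem{BM}
Burde, D.; W. A. Moens. {\it Finite groups with a fixed-point-free automorphism satisfying an irreducible identity}, arXiv:2611.25886.

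\bibitem{DR}
Dlab, V.; C. M. Ringel. {\it Quasi-hereditary algebras}, Illinois J. Math., {\bf 33} (1989), 280--291.

\bibitem{EK}
Elduque, A.; M. Kochetov. {\it Gradings on simple Lie algebras}. Mathematical Surveys and Monographs, 189. American Mathematical Society, Providence, RI, 2013.

\bibitem{Kac}
Kac, V. G. {\it Simple irreducible graded Lie algebras of finite growth}, Izv. Akad. Nauk SSSR Ser. Mat., {\bf 32} (1968), 1323--1367.

\bibitem{Kr}
Kreknin, V. A. {\it Solvability of Lie algebras with a regular automorphism of finite period}, Dokl. Akad. Nauk SSSR, {\bf 150} (1963), 467--469.

\bibitem{Ma}
Mathieu, O. {\it Sur un probl\`eme de V. G. Kac: la classification de certaines alg\`ebres de Lie gradu\'ees simples}, J. Algebra, {\bf 102} (1986), 505--536.

\bibitem{MoNote}
Moens, W. A. {\it A note on the structure of graded Lie algebras}, arXiv:1512.01697.

\bibitem{Mo}
Moens, W. A. {\it Arithmetically-free group-gradings of Lie algebras}, arXiv:1604.03459.

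\bibitem{Sh}
Shalev, A. {\it Automorphisms of finite groups of bounded rank}, Israel J. Math., {\bf 82} (1993), 395--404.

\end{thebibliography}
\end{document}
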